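\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bu{{\scriptscriptstyle\bullet}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\bD{\mathbb{D}}
\newcommand\bM{\mathbb{M}}
\newcommand\bN{\mathbb{N}}
\newcommand\bS{\mathbb{S}}
\newcommand\bT{\mathbb{T}}
\newcommand\pr{\mathrm{pr}}
\newcommand\res{\mathrm{res}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\Cone{Cone}

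\title[Composition of shifted lagrangian correspondences]{A short proof of the composition theorem for shifted lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cueca, Dorsch, Sjamaar and Zhu proved that the transverse composite of two shifted lagrangian correspondences between derived Lie $n$-groupoids is lagrangian. We give a short, self-contained proof of their theorem. The normal complex of the composite is a subquotient of the direct sum of the two given normal complexes, and non-degeneracy passes to this subquotient. The argument uses no homotopy fibred products and no homotopy commutative diagrams. It also yields a pointwise converse.
\end{abstract}

\keywords{Derived Lie $n$-groupoids, shifted symplectic structures, lagrangian correspondences.}
\subjclass[2020]{53D12, 58H05, 58A50.}

\maketitle

\tableofcontents

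\section{Introduction}

Weinstein \cite{Wei82} suggested treating lagrangian correspondences as the morphisms of symplectic geometry. They are composed by fibred products, and the basic fact is that a transverse composite is again lagrangian. For shifted symplectic derived stacks the same is true of every homotopy fibred product \cite{Cal15,PTVV}. Building on \cite{ABC,CZ23,Get14}, Cueca, Dorsch, Sjamaar and Zhu \cite{CDSZ} have developed a differential-geometric version of this theory, in which spaces are presented by derived Lie $n$-groupoids. Their treatment of singular symplectic reduction rests on the following composition theorem \cite[Thm.~1.2, Thm.~6.10]{CDSZ}.

\begin{theorem}[See Thm.~\ref{thm:comp}]\label{thm:main}
Let $\cL_\bu\colon\cG^1_\bu\dashrightarrow\cG^2_\bu$ and $\cL'_\bu\colon\cG^2_\bu\dashrightarrow\cG^3_\bu$ be $m$-shifted lagrangian correspondences whose maps to $\cG^2_\bu$ are transverse at each simplicial level. If $\cL_\bu\times_{\cG^2_\bu}\cL'_\bu$ is a derived Lie $n$-groupoid, then it is an $m$-shifted lagrangian correspondence $\cG^1_\bu\dashrightarrow\cG^3_\bu$.
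\end{theorem}

The purpose of this note is to prove this theorem, in the same generality, directly from the definitions. Being lagrangian means that a certain map out of the normal complex is a quasi-isomorphism. The direct sum of the normal complexes of $\cL_\bu$ and $\cL'_\bu$ contains two copies of the tangent complex of $\cG^2_\bu$. We impose the equations that define the fibred product, require the two copies to agree, and then divide by their common value. What remains is exactly the normal complex of the composite. Passing to the subcomplex is harmless by transversality, and passing to the quotient is harmless because $\cG^2_\bu$ is symplectic.

The proof in \cite{CDSZ} enlarges the complexes instead. It replaces the tangent complex of the fibred product by a homotopy fibred product, passes to a second model of the latter by an explicit homotopy equivalence, and factors the map in question through a complex with seven summands.

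In derived algebraic geometry the composition theorem is due to Calaque \cite[Thm.~4.4]{Cal15}, following the intersection theorem \cite[Thm.~2.9]{PTVV}, and there are several short proofs. Safronov \cite[Thm.~1.2]{Saf16} adds two homotopy cartesian squares and splits the two copies of the middle tangent complex into a diagonal and an antidiagonal part. Haugseng \cite{Hau18} pastes cartesian squares in a stable $\infty$-category. Amorim and Ben-Bassat \cite[Prop.~2.8, Cor.~2.13]{ABB17} use a morphism of exact triangles when one end is a point, and reduce to that case by means of a lagrangian diagonal. A composition law for $2$-shifted lagrangian morphisms of Lie groupoids is recalled in \cite[\S\,3]{Alv26}.

Our argument is closest to those of Safronov and of Amorim and Ben-Bassat. The idea of cancelling the middle tangent complex against its dual by the five lemma is not new, and our diagram \eqref{eq:diagram} is a strict, dual form of the last diagram in the proof of \cite[Prop.~2.8]{ABB17}. Older relatives are the description of classical composition as reduction along the diagonal, and Ranicki's gluing of algebraic Poincar\'e cobordisms \cite{Ran80}.

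What we add is the subcomplex on which this cancellation holds on the nose. The proofs from derived algebraic geometry work with diagrams that commute up to homotopy. To obtain Thm.~\ref{thm:main} from one of them, one must match the induced homotopy with the sum of the two isotropic structures, and then compare the strict and the homotopy fibred product compatibly with the forms. Neither step occurs here. Every map is an inclusion, a projection, a difference or one of the given pairings, and commutativity is read off from a single formula.

The definitions are recalled in \S\,\ref{sec:prelim} and the proof is in \S\,\ref{sec:proof}. It uses no result of \cite{CDSZ}. Its only outside inputs are the existence of transverse fibred products of graded manifolds, which the statement already needs, and the five lemma.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation. The definitions and signs are those of \cite{CDSZ}.

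All complexes are cochain complexes of real vector spaces, with differential $\bD$. A \emph{quasi-isomorphism} is a cochain map that is bijective in cohomology. The complex $W[-1]$ has $W^{k-1}$ in degree $k$ and differential $-\bD$. The complex $W^*[m]$ has $(W^{-k-m})^*$ in degree $k$, where its differential is $(-1)^{k+1}$ times the transpose of $\bD$. In particular $(W^*[m])[-1]=W^*[m-1]$.

\subsection{Derived manifolds and fibred products}

A \emph{derived manifold} $\cM$ is a graded manifold with coordinates of degree $\le0$, equipped with a vector field $Q$ of degree $1$ such that $Q^2=0$. A point $x$ is \emph{classical} if $Q$ vanishes at $x$. The linearization $\ell_Q$ of $[Q,\cdot]$ then makes the graded tangent space $T_x\cM=\bigoplus_{k\ge0}T^k_x\cM$ a complex. Morphisms of derived manifolds send classical points to classical points, and their tangent maps at such points are cochain maps.

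Morphisms $f\colon\cM\to\cP$ and $g\colon\cN\to\cP$ are \emph{transverse} if the images of $T_xf$ and $T_{x'}g$ span $T_y\cP$ whenever $f(x)=g(x')=y$. In that case the fibred product of graded manifolds exists, it is a graded submanifold of $\cM\times\cN$, and
\begin{equation}\label{eq:fibred}
T_{(x,x')}(\cM\times_\cP\cN)=T_x\cM\times_{T_y\cP}T_{x'}\cN;
\end{equation}
see \cite[\S\,7.6]{Vys22}. Its ideal is locally generated by the differences $f^\sharp\phi-g^\sharp\phi$, where $\phi$ is a function on $\cP$. The vector field $Q_\cM\oplus Q_\cN$ takes such a difference to $f^\sharp Q_\cP\phi-g^\sharp Q_\cP\phi$. It therefore restricts to $\cM\times_\cP\cN$ and makes it a fibred product of derived manifolds.

Let $n\in\{0,1,\dots,\infty\}$. A \emph{derived Lie $n$-groupoid} is a simplicial derived manifold whose horn projections are locally split fibrations, and are isomorphisms in simplicial degrees $>n$. Here a fibration is a morphism all of whose graded tangent maps are surjective. These conditions will play no part in the proof.

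\subsection{The tangent complex}

Let $\cX_\bu$ be a simplicial derived manifold and $x$ a classical point of $\cX_0$. We also write $x$ for its degenerate image in $\cX_p$, which is again classical. For each $k$ we get a simplicial vector space $T^k_x\cX_\bu$, with faces $d_i$ and degeneracies $s_i$. Put
\[
N^{-p}(T^k_x\cX)=\bigcap_{i<p}\ker d_i\subseteq T^k_x\cX_p.
\]
The \emph{tangent complex} of $\cX_\bu$ at $x$ is
\[
\bT^j_x\cX=\bigoplus_{k-p=j}N^{-p}(T^k_x\cX),\qquad \bD=(-1)^p(d_p+\ell_Q)\quad\text{on }N^{-p}(T^k_x\cX),
\]
where the term $d_p$ is omitted for $p=0$. A simplicial morphism $\Phi$ induces a cochain map $\bT\Phi$. The tangent complex of a product is the direct sum of the tangent complexes of the factors.

\subsection{Shifted forms and IM-pairings}

An \emph{$m$-shifted $2$-form} $\alpha$ on $\cX_\bu$ has components $\alpha_{a,b,c}$, for $a\ge2$ and $a+b+c=m+2$. The component $\alpha_{a,b,c}$ is an $a$-form of internal degree $b$ on $\cX_c$ whose pullbacks by the degeneracies vanish. On such a component the total differential is
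\[
D=\sum_i(-1)^id_i^*+(-1)^{b+c}(\mathscr{L}_Q+d).
\]
It is linear and commutes with pullback by simplicial morphisms.

The \emph{IM-pairing} of $\alpha$ at a classical point $x$ is a bilinear form $\lambda^\alpha$ on $\bT_x\cX$. It vanishes on homogeneous vectors unless their degrees add up to $-m$. For $u\in N^{-p}(T^k_x\cX)$ and $v\in N^{-q}(T^l_x\cX)$ with $k+l-p-q=-m$ it is the sum over shuffles
\[
\lambda^\alpha(u,v)=(-1)^{kq}\!\!\sum_{\sigma\in\Sh(p,q)}\!\!\sgn(\sigma)\,\alpha_{2,-k-l,p+q}\bigl(s_{\sigma(p+q-1)}\cdots s_{\sigma(p)}u,\ s_{\sigma(p-1)}\cdots s_{\sigma(0)}v\bigr).
\]
This expression is linear in $\alpha$, and simplicial morphisms commute with degeneracies. Hence
\begin{equation}\label{eq:natural}
\lambda^{\alpha\pm\alpha'}=\lambda^\alpha\pm\lambda^{\alpha'},\qquad
\lambda^{\Phi^*\alpha}(u,v)=\lambda^\alpha(\bT\Phi\,u,\bT\Phi\,v).
\end{equation}
We need nothing else about the pairing.

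\subsection{Lagrangian correspondences}

\begin{definition}\label{def:lag}
Let $\cG_\bu$ and $\cL_\bu$ be derived Lie $n$-groupoids.
\begin{enumerate}
\item An $m$-shifted $2$-form $\omega$ on $\cG_\bu$ is \emph{symplectic} if $D\omega=0$ and, at every classical point $y$ of $\cG_0$, the map
\[
\lambda^{\omega,\sharp}\colon\bT_y\cG\longrightarrow(\bT_y\cG)^*[m],\qquad v\longmapsto\lambda^\omega(v,\cdot)
\]
is a quasi-isomorphism.
\item The \emph{normal complex} of $\Phi\colon\cL_\bu\to\cG_\bu$ at a classical point $x$ of $\cL_0$ is
\[
\bN^\Phi_x=\bT_x\cL\oplus\bT_{\Phi(x)}\cG[-1],\qquad\bD(u,v)=(\bD u,\ \bT\Phi\,u-\bD v).
\]
\item Let $\omega$ be symplectic. An $(m-1)$-shifted $2$-form $\beta$ on $\cL_\bu$ is an \emph{isotropic structure} on $\Phi$ if $D\beta=\Phi^*\omega$. It is \emph{lagrangian} if moreover, at every classical point $x$, the map
\begin{equation}\label{eq:lag}
\bN^\Phi_x\longrightarrow(\bT_x\cL)^*[m-1],\qquad(u,v)\longmapsto\lambda^\beta(u,\cdot)-\lambda^\omega(v,\bT\Phi\,\cdot)
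\end{equation}
is a quasi-isomorphism.
\item An \emph{$m$-shifted lagrangian correspondence} $(\cG^1_\bu,\omega^1)\dashrightarrow(\cG^2_\bu,\omega^2)$ between $m$-shifted symplectic derived Lie $n$-groupoids is a triple $(\cL_\bu,\Phi^1\times\Phi^2,\beta)$, where $\beta$ is a lagrangian structure on $\Phi^1\times\Phi^2\colon\cL_\bu\to\cG^1_\bu\times\cG^2_\bu$ for the form $-\pr_1^*\omega^1+\pr_2^*\omega^2$.
\end{enumerate}
\end{definition}

\section{Composition of shifted lagrangian correspondences}\label{sec:proof}

In this section we state Thm.~\ref{thm:main} precisely and prove it. We then record what else the proof shows.

\subsection{The composition theorem}

\begin{theorem}\label{thm:comp}
Let $(\cG^i_\bu,\omega^i)$, $i=1,2,3$, be $m$-shifted symplectic derived Lie $n$-groupoids, and let
\[
(\cL_\bu,\Phi^1\times\Phi^2,\beta)\colon\cG^1_\bu\dashrightarrow\cG^2_\bu,\qquad
(\cL'_\bu,\Psi^2\times\Psi^3,\beta')\colon\cG^2_\bu\dashrightarrow\cG^3_\bu
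\]
be $m$-shifted lagrangian correspondences. Suppose that $\Phi^2$ and $\Psi^2$ are transverse at each simplicial level and that $\cK_\bu=\cL_\bu\times_{\cG^2_\bu}\cL'_\bu$ is a derived Lie $n$-groupoid. Then
\[
\bigl(\cK_\bu,\ (\Phi^1\circ\pr_1)\times(\Psi^3\circ\pr_2),\ \pr_1^*\beta+\pr_2^*\beta'\bigr)\colon\cG^1_\bu\dashrightarrow\cG^3_\bu
\]
is an $m$-shifted lagrangian correspondence.
\end{theorem}

A lagrangian structure on the map to a point is, by Def.~\ref{def:lag}, an $(m-1)$-shifted symplectic form. Changing the signs of both $\omega$ and $\beta$ only changes the sign of \eqref{eq:lag}. So the case $\cG^1_\bu=\cG^3_\bu=*$ is the intersection theorem \cite[Thm.~6.11]{CDSZ}.

\begin{corollary}
Let $\beta$ and $\beta'$ be lagrangian structures on levelwise transverse morphisms $\cL_\bu\to\cG_\bu$ and $\cL'_\bu\to\cG_\bu$ to an $m$-shifted symplectic derived Lie $n$-groupoid. If $\cL_\bu\times_{\cG_\bu}\cL'_\bu$ is a derived Lie $n$-groupoid, then $\pr_1^*\beta-\pr_2^*\beta'$ is an $(m-1)$-shifted symplectic form on it.
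\end{corollary}

For the proof of Thm.~\ref{thm:comp}, fix a classical point $z=(x,x')$ of $\cK_0$. Its images $x$, $x'$ and $y_i\in\cG^i_0$ are classical. Write
\[
A=\bT_x\cL,\quad B=\bT_{x'}\cL',\quad K=\bT_z\cK,\quad V_i=\bT_{y_i}\cG^i,\quad f_i=\bT\Phi^i,\quad g_i=\bT\Psi^i.
\]
We abbreviate $W^*[m-1]$ to $W^\vee$, and we denote the IM-pairings of $\omega^i$, $\beta$, $\beta'$ by $\omega_i(\cdot,\cdot)$, $\beta(\cdot,\cdot)$, $\beta'(\cdot,\cdot)$. Transversality enters through the standard fact that normalization is exact (cf.~\cite[\S\S\,8.3--8.4]{Wei94}), whose proof we include.

\begin{lemma}\label{lem:exact}
Let $h(a,b)=f_2a-g_2b$. The following sequence of complexes is exact:
\begin{equation}\label{eq:exact}
0\longrightarrow K\xrightarrow{(\bT\pr_1,\,\bT\pr_2)}A\oplus B\xrightarrow{\ h\ }V_2\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
By transversality and \eqref{eq:fibred}, the sequence
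\[
0\longrightarrow T^k_z\cK_p\longrightarrow T^k_x\cL_p\oplus T^k_{x'}\cL'_p\longrightarrow T^k_{y_2}\cG^2_p\longrightarrow0
\]
is exact for all $k$ and $p$. The operator $(1-s_{p-1}d_{p-1})\cdots(1-s_0d_0)$ commutes with the maps of this sequence and is the identity on $N^{-p}$. It takes values in $N^{-p}$: if $d_iw=0$ for $i<j$, then the simplicial identities give $d_i(w-s_jd_jw)=0$ for $i\le j$. So the subspaces $N^{-p}$ form a direct summand of the sequence, and a direct summand of an exact sequence is exact. Now sum over $k$ and $p$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:comp}]
Since $\Phi^2\circ\pr_1=\Psi^2\circ\pr_2$, the two terms containing $\omega^2$ cancel in $D(\pr_1^*\beta+\pr_2^*\beta')$. What is left is $-(\Phi^1\circ\pr_1)^*\omega^1+(\Psi^3\circ\pr_2)^*\omega^3$, so the composite is isotropic. It remains to treat the map \eqref{eq:lag} at $z$.

Let $\bM$ be the direct sum of the normal complexes of the two given correspondences. Its elements are tuples $\xi=(a,b;v_1,v,v',v_3)$ in $A\oplus B\oplus(V_1\oplus V_2\oplus V_2\oplus V_3)[-1]$, and
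\[
\bD\xi=(\bD a,\ \bD b;\ f_1a-\bD v_1,\ f_2a-\bD v,\ g_2b-\bD v',\ g_3b-\bD v_3).
\]
By hypothesis, the direct sum $\Lambda\colon\bM\to(A\oplus B)^\vee$ of the two maps \eqref{eq:lag} is a quasi-isomorphism. By \eqref{eq:natural} it is given by
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(\xi)(\bar a,\bar b)={}&\beta(a,\bar a)+\beta'(b,\bar b)+\omega_1(v_1,f_1\bar a)-\omega_3(v_3,g_3\bar b)\\
&-\omega_2(v,f_2\bar a)+\omega_2(v',g_2\bar b).
\end{aligned}
\end{equation}
The normal complex $\bN$ of the composite consists of the tuples $(a,b;v_1,v_3)$ with $(a,b)\in K$. Again by \eqref{eq:natural}, its map \eqref{eq:lag}, which we call $\lambda\colon\bN\to K^\vee$, is given by the first line of \eqref{eq:Lambda}. We must show that $\lambda$ is a quasi-isomorphism.

\emph{The subcomplex.} Let $C=V_2\oplus V_2[-1]$ with $\bD(u,w)=(\bD u,u-\bD w)$. This complex is acyclic, since a cocycle $(u,w)$ equals $\bD(w,0)$. The formula for $\bD\xi$ shows that
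\[
\bM\longrightarrow C,\qquad\xi\longmapsto\bigl(h(a,b),\ v-v'\bigr)
\]
is a cochain map, and it is onto because $h$ is. So the inclusion of its kernel
\[
\bS=\{\,\xi\in\bM\mid(a,b)\in K,\ v=v'\,\}
\]
into $\bM$ is a quasi-isomorphism. Hence so is $\Lambda|_\bS$.

\emph{The quotient.} Forgetting the entry $v=v'$ maps the complex $\bS$ onto $\bN$, with kernel $V_2[-1]$. This gives the top row of the diagram below, and the bottom row is the dual of \eqref{eq:exact}. Both rows are exact sequences of complexes.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
0\ar[r]&V_2[-1]\ar[r]\ar[d,"{-\lambda^{\omega^2,\sharp}}"']&\bS\ar[r]\ar[d,"{\Lambda|_\bS}"]&\bN\ar[r]\ar[d,"\lambda"]&0\\
0\ar[r]&V_2^\vee\ar[r,"h^*"]&(A\oplus B)^\vee\ar[r,"\res"]&K^\vee\ar[r]&0
\end{tikzcd}
\end{equation}
On $\bS$ the second line of \eqref{eq:Lambda} equals $-\omega_2\bigl(v,h(\bar a,\bar b)\bigr)$. For $\xi\in V_2[-1]$ this is the only term, so the left square commutes. For $(\bar a,\bar b)\in K$ it vanishes, so the right square commutes. As $\bS\to\bN$ is onto, it follows that $\lambda$ is a cochain map.

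The left vertical map is a quasi-isomorphism because $\omega^2$ is symplectic, and we have just seen that the middle one is. By the five lemma, applied to the long exact cohomology sequences of the rows, $\lambda$ is a quasi-isomorphism.
\end{proof}

\subsection{Epilogue}

The two steps of the proof lose no information, and so they also give a converse.

\begin{proposition}\label{prop:converse}
In the setting of Thm.~\ref{thm:comp}, assume of $\beta$ and $\beta'$ only that they are isotropic structures whose maps \eqref{eq:lag} at $x$ and $x'$ are cochain maps. Call these maps $\lambda_\cL$ and $\lambda_{\cL'}$. Then
\[
H^\bu(\Cone\lambda)\cong H^\bu(\Cone\lambda_\cL)\oplus H^\bu(\Cone\lambda_{\cL'}).
\]
In particular, the composite is non-degenerate at $(x,x')$ if and only if $\cL_\bu$ is non-degenerate at $x$ and $\cL'_\bu$ is non-degenerate at $x'$.
\end{proposition}

\begin{proof}
The construction of $\bS$ and of \eqref{eq:diagram} only needs $\Lambda=\lambda_\cL\oplus\lambda_{\cL'}$ to be a cochain map. The complex $\Cone(\Lambda|_\bS)$ is a subcomplex of $\Cone\Lambda$, and the quotient is a shift of the acyclic complex $C$. By \eqref{eq:diagram} it also maps onto $\Cone\lambda$, and the kernel is the cone of the left vertical map, which is acyclic. So the three cones have the same cohomology.
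\end{proof}

\begin{remark}
The proof of Thm.~\ref{thm:comp} does not use the non-degeneracy of $\omega^1$ or $\omega^3$, the horn conditions, or any boundedness of the tangent complexes. Transversality is needed to form the fibred product, and after that only at the degenerate simplices of classical points. The hypothesis that $\cK_\bu$ is a derived Lie $n$-groupoid serves only to make the composite an object of the kind allowed in Def.~\ref{def:lag}. If that definition is read for arbitrary simplicial derived manifolds, the hypothesis can be dropped and the proof is unchanged.
\end{remark}

\end{document}
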